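# Factorization of link and 3-manifold invariants from cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that the link invariants of a coset $G/H$ are products of those of $G$ and $H$ when the colors satisfy an index condition. We replace this condition by a necessary and sufficient one, for any number of components and arbitrary subsectors of the branching spaces. For knots it is an equality between two reduced statistical dimensions. We also prove that $\tau_{G/H}=\tau_G\overline{\tau_H}$ on all integral homology spheres if and only if the field identifications can be obtained by making and undoing simple current extensions. On general 3-manifolds, factorization up to a function of the linking matrix excludes fixed points and Maverick cosets. We determine all diagonal cosets of type $A$ and all $SU(2)$ parafermion cosets for which it holds.

## Introduction

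Let $H\subset G_k$ be a cofinite coset such that the nets of $G$ and $H$ are $\mu$-rational. These are the standing assumptions of Xu's paper [Xu], and we keep them throughout. By Th. A of [Xu], the sectors of the coset form a unitary modular category $C(G/H)$. This paper asks when its invariants are products of the invariants of $G$ and $H$.

Write $(i,\alpha)$ for the coset sector on the multiplicity space of the $LH$-module $\alpha$ in the $LG$-module $i$. Let $exp$ be the set of pairs for which it is nonzero. Under the *index condition* $d((i_j,\alpha_j))=d(i_j)d(\alpha_j)$, Th. B of [Xu] gives
$$L(x_1,\dots,x_n)=c\,L(i_1,\dots,i_n)\overline{L(\alpha_1,\dots,\alpha_n)}\tag{0.1}$$
with $x_j=(i_j,\alpha_j)$ and $c=1$. For diagonal cosets of type $A$ with one level equal to $1$, Xu also proves
$$\tau_G(M_L)\overline{\tau_H(M_L)}=F\,\tau_{G/H}(M_L),\qquad F\text{ a function of the linking matrix of }L.\tag{0.2}$$
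He suggests that $F$ can be chosen to be a homotopy invariant. He also suggests that no such relation holds when there are fixed points, or for certain parafermion cosets of even level.

Product formulas for minimal models had appeared in the physics literature [ILR], [RGK]. The closest later work is that of Fröhlich, Fuchs, Runkel and Schweigert [FFRS1], who describe $C(G/H)$ by local modules over an algebra $B$. This implies Th. B (cf. §1.3), and with [CMRSS] it expresses $\tau_{G/H}$ through networks of defects. These networks involve the multiplication of $B$ and do not decide when the invariants factorize.

The Maverick coset $SU(2)_8\subset SU(3)_2$ shows what a criterion has to explain. One of its sectors $x$ equals both $(00,4)$ and $(11,2)$, and neither pair satisfies the index condition. Nevertheless $K(x)=\frac12K(00)\overline{K(4)}$ for every knot $K$. This formula has no analogue for two components, and $K(x)$ is not proportional to $K(11)\overline{K(2)}$.

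Our main results are the following.

- **Th. I (§2.3)** gives a necessary and sufficient condition for (0.1), for arbitrary nonzero $x_j\prec(i_j,\alpha_j)$. For knots and irreducible $x$, it is equality in an inequality $\delta(x)\le\delta(i\boxtimes\bar\alpha)$ between *reduced dimensions*.
- **Th. II (§3.3)** shows that $\tau_{G/H}=\tau_G\overline{\tau_H}$ on all integral homology spheres exactly when equality holds in an inequality $\Delta_{G/H}\le\Delta_G\Delta_H$ between *reduced ranks*. It also describes the algebras $B$ for which this happens. All non-Maverick cosets qualify, with or without fixed points.
- **Th. III (§3.4)** shows that (0.2) fails for every Maverick coset and every coset with fixed points. With §4.1 and §4.2 it confirms Xu's suggestions. For the remaining cosets we settle (0.2) completely only in the two families treated there.

The main difficulty is to recover the reduced dimensions and ranks from the invariants. We show that contractions in the group algebras of the pure braid and Torelli groups can imitate suitable elements outside these groups, with exponentially small error. No density theorem is needed. The two estimates in §1.4 adapt ideas from anyon interferometry [BSS] and amplitude amplification [BHMT]. For finite groups, the Torelli action in large genus was used in [KS]. The reductions iterate the modularization of Bruguières and Müger [Br], [Mu1].

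§1 collects the known facts that we need and proves the two estimates. Links are treated in §2 and 3-manifolds in §3. In §4 we return to the examples of [Xu].

## §1. Cosets and étale algebras

### §1.1 Conventions

A *category* is a unitary ribbon fusion category unless stated otherwise. We write $XY$ for $X\otimes Y$, $d(X)$ for the dimension, and $\omega(X)$ for the twist of a simple object. The *rank* $D_{\mathcal C}>0$ is given by $D_{\mathcal C}^2=\sum d(X)^2$, summed over simple objects.

Links are oriented and framed, with ordered components. We put
$$\hat L(X_1,\dots,X_n)=L(X_1,\dots,X_n)/\textstyle\prod_j d(X_j).$$
For modular $\mathcal C$, with $\kappa=D^{-1}\sum\omega(X)d(X)^2$,
$$\tau_{\mathcal C}(M_L)=\kappa^{-\operatorname{sign}L}D^{-n}\sum d(X_1)\cdots d(X_n)L(X_1,\dots,X_n).$$
Homology spheres are always integral.

Two objects *centralize* each other if their monodromy is $1$. By unitarity this happens exactly when its normalized trace is $1$. An object is *transparent* if it centralizes all objects. We use three facts from [Mu2] about a subcategory $\mathcal S$ of a modular category $\mathcal C$. Its centralizer has rank $D_{\mathcal C}/D_{\mathcal S}$, it equals its double centralizer, and it is a tensor factor of $\mathcal C$ if it is modular.

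For $a$ invertible and $X$ simple, the monodromy is a scalar $b(a,X)$. Changing crossings gives the symmetry principle (cf. [Xu, §3.2]): if all components of a link $K$ have color $a$, then
$$(L\cup K)(X_1,\dots,X_n;a)=\omega(a)^{K\cdot K}\prod_j b(a,X_j)^{K\cdot L_j}\,L(X_1,\dots,X_n).\tag{1.1.1}$$

A *fermion* is an invertible object $f$ with $f^2=1$ and $\omega(f)=-1$. Call $\mathcal S$ *almost modular* if its simple transparent objects are $1$ and possibly one fermion $f$. In that case the transparent part of $Y\bar Y$ is $1$ for every simple $Y$, because $\omega(fY)=-\omega(Y)$.

An unknot colored by $\sum_{X\in\mathcal S}d(X)X$ acts on the strands it encircles as $D_{\mathcal S}^2$ times the projection onto their transparent part. Apply this to two components of the Borromean rings $\mathrm{Bor}$, with $\mathcal S$ almost modular. Each time, two $Y$-strands are replaced by $d(Y)^{-1}$ times a cup and a cap, and an unknot remains. Hence
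$$\sum_{X,X'\in\mathcal S}d(X)d(X')\,\mathrm{Bor}(Y,X,X')=D_{\mathcal S}^4/d(Y).\tag{1.1.2}$$

**Lemma 1.1.1.** *If $X$ is simple, $\Phi$ is a ribbon functor and $0\ne Y\prec\Phi(X)$, then $\hat K(Y)=\hat K(X)$ for every knot $K$.*

*Proof.* The knot, cut open, acts on $X$ as the scalar $\hat K(X)$. It acts on $\Phi(X)$ and its summands by the same scalar. ∎

### §1.2 Étale algebras

An algebra $B$ in $\mathcal C$ is *étale* if it is commutative and separable, and *connected* if it contains $1$ exactly once. Let $B$ be connected étale. The following facts are in [KO], [DMNO, §3] and [DNO, §3]. For unitarity see [CGGH].

**(E1)** The $B$-modules form a fusion category $\mathcal C_B$. The tensor functor $X\mapsto X\otimes B$ preserves dimensions and is left adjoint to restriction. Restriction multiplies dimensions by $d(B)$. The local modules form a category $\mathcal C_B^0$ with the twist inherited from $\mathcal C$.

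**(E2)** The module $X\otimes B$ is local if and only if $X$ centralizes $B$. On such objects $X\mapsto X\otimes B$ is a ribbon functor.

**(E3)** Étale algebras containing $B$ are the same as étale algebras in $\mathcal C_B^0$, and they have the same local modules. The largest subobject $B\cap\mathcal S$ of $B$ in a subcategory $\mathcal S$ is connected étale. If a connected étale algebra $E$ centralizes $B$, then $B\otimes E$ is a direct sum of connected étale algebras, each containing $B$ and $E$.

**(E4)** If $\mathcal C$ is modular, so is $\mathcal C_B^0$, with rank $D_{\mathcal C}/d(B)$ and the same $\kappa$. The unitary $S$-matrices satisfy $SQ=QS^0$, where $Q_{Xx}$ is the multiplicity of $X$ in the simple local module $x$.

An invertible object $z$ occurs in $B$ if and only if $z\otimes B\cong B$ as modules, and then it occurs once. So these objects form a group, on which $\omega=1$. Conversely, the sum of any group of invertible objects with $\omega=1$ is a connected étale algebra.

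We call $B\subset B'$ a *simple current extension* if $B'$ is a sum of invertible objects of $\mathcal C_B^0$. We call $B$ *solvable* if there is a chain $1=B_0,B_1,\dots,B_r=B$ of connected étale algebras such that, of any two neighbours, one is a simple current extension of the other.

**Lemma 1.2.1.** *Let $U$ be a group of invertible objects, and let $B^U$ be the largest subobject of $B$ centralizing $U$. Then $B^U\subset B$ is a simple current extension. The characters $b(\cdot,X)$ of $U$, for simple $X\prec B$, form a group.*

*Proof.* These characters grade the algebra: $B=\bigoplus B_\chi$ with $B_1=B^U$. Work in $\mathcal C^0_{B^U}$, where $B_1=1$. The pairing $BB\to B\to1$ of a connected étale algebra is nondegenerate. So multiplication $m:B_{\bar\chi}B_\chi\to1$ is an evaluation map, with some coevaluation $e$.

Let $m':B_\chi B_{\bar\chi}\to1$ be multiplication. Associativity gives $1\otimes m=m'\otimes1$, whence
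$$1_{B_\chi B_{\bar\chi}}=(1\otimes m\otimes1)(1\otimes1\otimes e)=e\,m'.$$
Thus each nonzero $B_\chi$ is invertible. These objects form a group, as noted above, and so do their degrees. ∎

### §1.3 The algebra of a coset

For a coset put $\mathcal C=C(G)\boxtimes C(H)^{\rm rev}$ and $\mathcal D=C(G/H)$, where rev reverses the braiding. By unitarity $\tau_{\mathcal C}=\tau_G\overline{\tau_H}$, and
$$L(i_1\boxtimes\bar\alpha_1,\dots,i_n\boxtimes\bar\alpha_n)=L(i_1,\dots,i_n)\overline{L(\alpha_1,\dots,\alpha_n)}.$$
The next statement is the theorem of [FFRS1]. We recall how to derive it together with the branching rules.

**Proposition 1.3.1.** *There is a connected étale algebra $B$ in $\mathcal C$ and a braided equivalence $\mathcal D\simeq\mathcal C_B^0$ under which $(i,\alpha)$ is the largest local submodule of $(i\boxtimes\bar\alpha)\otimes B$.*

*Proof.* The finite index inclusion $\mathcal A_{G/H}\otimes\mathcal A_H\subset\mathcal A_G$ gives a connected étale algebra in $\mathcal D\boxtimes C(H)$. Its local modules form $C(G)$, and $i$ has underlying object $\bigoplus_\alpha(i,\alpha)\boxtimes\alpha$ ([LR], [BKL]). We have $(1,1)=1$: a subsector of $(1,1)$ is implemented by an isometry of $\mathcal A_G(I)$ commuting with $\mathcal A_H(I)$, and such an isometry lies in $\mathcal A_{G/H}(I)$.

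By (E3), the canonical algebra $\bigoplus i\boxtimes\bar i$ gives a connected étale algebra
$$\textstyle\bigoplus_{i,\alpha}(i\boxtimes\bar\alpha)\boxtimes\overline{(i,\alpha)}$$
in $\mathcal C\boxtimes\mathcal D^{\rm rev}$, of dimension $D_{\mathcal C}D_{\mathcal D}$. By [DNO, Th. 3.6], an algebra of this dimension has the form $\bigoplus_x\Psi(x)\boxtimes\bar x$. Here $B$ and $B'$ are its intersections with the two factors, $\Psi:\mathcal D_{B'}^0\to\mathcal C_B^0$ is a braided equivalence, and $x$ runs over simple objects.

In our case $B'=\overline{(1,1)}=1$. Comparing the two expressions, the multiplicity of $x$ in $(i,\alpha)$ is that of $i\boxtimes\bar\alpha$ in $\Psi(x)$. Now use (E1). ∎

The index condition therefore says that $i\boxtimes\bar\alpha$ centralizes $B$, and Th. B of [Xu] follows from (E2). We call the coset *Maverick* if $B$ is not a sum of invertible objects.

### §1.4 Two estimates

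**Lemma 1.4.1.** *Let $T$ be simple, $w:1\to W$ an isometry, and $u$ a unitary of $TW$. Let $t$ be the scalar $(1\otimes w^*)u(1\otimes w)$. Let $u_l$ be the unitary of $TW^N$ which braids the $l$-th copy of $W$ next to $T$, applies $u$, and braids it back.*

*Suppose $\zeta\in\operatorname{Hom}(1,UTW^NU')$ factors through $1\otimes w^{\otimes N}\otimes1$. If $p$ is a projection on this space whose range is fixed pointwise by all $u_l$, then*
$$\|p\zeta\|^2\le\Big(\frac{1+\operatorname{Re}t}{2}\Big)^N\|\zeta\|^2.$$

*Proof.* Put $r=\frac12(1+u)(1\otimes w)$, so that $r^*r=\frac12(1+\operatorname{Re}t)$. By naturality of the braiding,
$$\frac{1+u_1}2\cdots\frac{1+u_N}2\,(1\otimes w^{\otimes N})=(r\otimes1_{W^{N-1}})\cdots(r\otimes1_W)\,r.$$
Since $p=p\,\frac{1+u_l}2$ for every $l$, the estimate follows. ∎

In §2 the copies of $w$ will be cups in arbitrary positions. We first slide them next to $T$ by a braid. Conjugation by this braid preserves pure braids.

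**Lemma 1.4.2.** *Let $0<s_0\le1$, and let $p,q$ be projections on a Hilbert space. There is a contraction $a\in C^*(p,q)$ with the following property. If $s\in[s_0,1]$ and unit vectors $\xi,\eta$ satisfy*
$$\|q\xi-s\eta\|\le\epsilon,\qquad\|p\eta-s\xi\|\le\epsilon,$$
*then $\|a\xi-\eta\|\le C\epsilon$, where $C$ depends only on $s_0$.*

*Proof.* Let $h(t)=\max(t,s_0^2)^{-1/2}$ and $a=qp\,h(pqp)$. Since $th(t)^2\le1$, this is a contraction. The hypotheses give $\|p\xi-\xi\|\le\epsilon/s_0$ and $\|pqp\xi-s^2\xi\|\le3\epsilon/s_0$. As $h$ is Lipschitz, the spectral theorem gives $h(pqp)\xi=s^{-1}\xi+O(\epsilon)$. Apply $qp$. ∎

## §2. Factorization of link invariants

### §2.1 Reduction

Let $\mathbf X=(X_1,\dots,X_n)$ be a tuple of nonzero objects, and let $\langle\mathbf X\rangle$ be the subcategory they generate. The tuple is *reduced* if the $X_j$ are simple and $\langle\mathbf X\rangle$ is almost modular. Two reduced tuples are *equivalent* if a braided equivalence of the generated categories carries one to the other.

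The transparent objects of twist $1$ in $\langle\mathbf X\rangle$ form the representation category of a finite group $\Gamma$. This group is trivial exactly when $\langle\mathbf X\rangle$ is almost modular. The functions on $\Gamma$ form a connected étale algebra $E$. All $E$-modules are local, and passing to them divides the squared rank by $|\Gamma|$. For simple $X$, the group $\Gamma$ permutes the simple summands of $X\otimes E$ transitively ([Br], [Mu1]).

We define the *reduction* $[\mathbf X]$, a formal convex combination of classes of reduced tuples, by three rules.

1. If $\mathbf X$ is reduced, $[\mathbf X]$ is its class.
2. If the $X_j$ are simple but $\mathbf X$ is not reduced, then $[\mathbf X]=[X_1\otimes E,\dots,X_n\otimes E]$, computed in $\langle\mathbf X\rangle_E$.
3. Otherwise $[\mathbf X]=\sum\prod_j\frac{d(X_j')}{d(X_j)}\,[X_1',\dots,X_n']$, summed over simple summands $X_j'\prec X_j$ with multiplicity.

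The recursion ends because rule 2 at least halves the squared rank. Link invariants are additive in the colors and preserved by ribbon functors. Therefore
$$[\mathbf X]=\sum_rp_r[\mathbf Y^r]\quad\Longrightarrow\quad\hat L(\mathbf X)=\sum_rp_r\hat L(\mathbf Y^r).\tag{2.1.1}$$

### §2.2 Linear independence

A *labelled link* is a link with any number of components, each carrying a label in $\{1,\dots,n\}$. A tuple assigns an invariant to it by coloring label $j$ with its $j$-th entry. The first lemma combines the construction of [TW] with the uniqueness of modularization.

**Lemma 2.2.1.** *Two reduced tuples with the same invariants on all labelled links are equivalent.*

*Proof.* Let $\Phi,\Phi'$ be the associated $*$-functors on linear combinations of labelled tangles. We have $\Phi(t)=0$ if and only if $\operatorname{tr}\Phi(t^*t)=0$, so they have the same kernel. Divide by it, and adjoin sums and subobjects. The result is a semisimple ribbon $C^*$-category $\mathcal T$, possibly with infinitely many simple objects. Every object in the two generated categories is a summand of an image of an object of $\mathcal T$.

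Let $\mathcal T_+$ consist of the transparent objects of twist $1$. For $T\in\mathcal T_+$, the object $\Phi(T)$ is transparent of twist $1$, so it is a multiple of $1$. Conversely, let $T$ be simple with $1\prec\Phi(T)$. The twist acts on $T$ by a scalar, as does a loop of any color $U$ around $T$. Reading these scalars on the summand $1$ gives $1$ and $d(U)$. Hence $T\in\mathcal T_+$.

So $h=\operatorname{Hom}(1,\Phi(\cdot))$ is a symmetric fibre $*$-functor on $\mathcal T_+$ and vanishes on all other simple objects. The same holds for $h'=\operatorname{Hom}(1,\Phi'(\cdot))$. Any two such fibre functors are monoidally isomorphic [Mu3]. We obtain a natural isomorphism $h\cong h'$ on $\mathcal T$ which respects the products $h(U)\otimes h(V)\to h(UV)$.

Now $\operatorname{Hom}(\Phi U,\Phi V)=h(V\bar U)$. Composition and tensor product of morphisms are these products followed by morphisms of $\mathcal T$. Hence $\Phi U\mapsto\Phi'U$ is a braided equivalence of the full images. It extends to their summands. ∎

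The essential point is that one component of each color suffices.

**Proposition 2.2.2.** *The invariants of pairwise inequivalent reduced $n$-tuples are linearly independent as functions on $n$-component links.*

*Proof.* Suppose $\sum_rc_rL(\mathbf Y^r)=0$ for all $n$-component links, with all $c_r\ne0$. Fix a labelled link $J$. Let $J_N$ be its split union with $N$ zero-framed unknots of each label.

By Alexander's theorem, $J_N$ is the plat closure of a framed braid $\beta$ standing on $k_j+N$ consecutive cups of label $j$, with $k_j$ independent of $N$. We may give all cups the same orientation. Then $\beta$ lies in the group $\mathcal B$ of framed braids preserving the labels and directions of the strands. This group acts unitarily on
$$V_r=\operatorname{Hom}\Big(1,\bigotimes_j(Y_j^r\bar Y_j^r)^{k_j+N}\Big).$$
Let $v_r\in V_r$ be the unit vector given by the cups. Let $\mathcal P$ be the $*$-algebra spanned by the pure framed braids on $\bigoplus_rV_r$. For $\gamma\in\mathcal B$ put
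$$\ell(\gamma)=\min\{\max_r\|av_r-\gamma v_r\|:\ a\in\mathcal P,\ \|a\|\le1\}.$$
If $a,a'$ attain the minima for $\gamma,\gamma'$, then $(\gamma a'\gamma^{-1})a$ is a contraction in $\mathcal P$. It shows that
$$\ell(\gamma\gamma')\le\ell(\gamma)+\ell(\gamma').$$

Take two neighbouring cups of label $j$, and number their ends $1,2,3,4$. Give the first cup a half turn and slide it between $3$ and $4$. After a correction of framing, this is a braid $\sigma\in\mathcal B$ which turns the cups $(12)(34)$ into $(14)(23)$. Its permutation is the transposition of $1$ and $3$. We claim that
$$\ell(\sigma)=O(\lambda^N),\tag{2.2.1}$$
where $\lambda<1$ and the implied constant depend only on the tuples.

Write $Y=Y_j^r$. Let $e$ and $e'$ be the projections onto the summand $1$ of the strands $1,2$ and of the strands $2,3$. Then
$$e\,\sigma v_r=d(Y)^{-1}v_r,\qquad e'v_r=d(Y)^{-1}\sigma v_r.$$
Consider the pure braids which carry the strands $1,2$, as a parallel pair, once around one end of another cup. Let $p\in\mathcal P$ be the projection onto their common fixed vectors.

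Decompose $\sigma v_r$ according to the simple summands $T$ of the strands $1,2$. These braids fix the part with $T=1$. A summand $T\ne1$ is not transparent, by §1.1, so it fails to centralize some generator $Y_m^r$. Apply Lemma 1.4.1 to $N-2$ of the other cups of label $m$. The scalar $t$ is the normalized trace of the monodromy of $T$ and $Y^r_m$, so $\operatorname{Re}t<1$. Hence
$$p\,\sigma v_r=e\,\sigma v_r+O(\lambda^N).$$
The strands $2,3$ likewise give a projection $q\in\mathcal P$ with $qv_r=e'v_r+O(\lambda^N)$. Lemma 1.4.2 supplies one contraction which works for all $r$. This proves (2.2.1).

The braids $\sigma$ generate all permutations of the left ends of the cups of each label. So there is a product $\gamma$ of $O(N^2)$ of them such that the plat closure of $\beta\gamma^{-1}$ has exactly one component of each label. This remains true after multiplying by a pure braid. Our linear relation gives
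$$\sum_rc_r\prod_jd(Y_j^r)^{k_j+N}\,\langle\beta\gamma^{-1}av_r,v_r\rangle=0\qquad(a\in\mathcal P).$$
Choose $a$ attaining $\ell(\gamma)$, and put $\mu_r=\prod_jd(Y_j^r)$. Then
$$\sum_rc_r\mu_r^N\big(J(\mathbf Y^r)+O(N^2\lambda^N)\big)=0.$$
Letting $N\to\infty$ gives $\sum c_rJ(\mathbf Y^r)=0$, summed over the $r$ with largest $\mu_r$. This holds for every $J$.

The functions $J\mapsto J(\mathbf Y^r)$ are characters of the monoid of labelled links under split union. They are distinct by Lemma 2.2.1, hence linearly independent. This is a contradiction. ∎

For a single simple object $X$, Lemma 1.1.1 shows that all terms of $[X]$ have the same normalized knot invariants. So $[X]$ is one class $[Y]$. We define the *reduced dimension* by
$$\delta(X)=d(Y).$$
By Prop. 2.2.2 it depends only on the function $K\mapsto\hat K(X)$. By the transitivity noted in §2.1, $d(X)/\delta(X)$ is a positive integer.

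### §2.3 The criterion for coset link invariants

**Theorem I.** *Let $(i_j,\alpha_j)\in exp$, let $x_j$ be a nonzero subsector of $(i_j,\alpha_j)$, and put $X_j=i_j\boxtimes\bar\alpha_j$.*

*(1) There is a constant $c$ such that (0.1) holds for all $n$-component links if and only if*
$$[x_1,\dots,x_n]=[X_1,\dots,X_n].$$
*In that case $c=\prod_jd(x_j)/\big(d(i_j)d(\alpha_j)\big)$.*

*(2) Every irreducible $x\prec(i,\alpha)$ satisfies $\delta(x)\le\delta(i\boxtimes\bar\alpha)$. Equality holds if and only if*
$$K(x)=\frac{d(x)}{d(i)d(\alpha)}\,K(i)\overline{K(\alpha)}\qquad\text{for every knot }K.$$

*(3) Suppose that (0.1), with $x_j=(i_j,\alpha_j)$ and $c$ as in (1), holds for the Hopf link with all pairs of colors in $exp$. Then the index condition holds on all of $exp$.*

*Proof.* Ad (1): The unlink determines $c$, and (0.1) then reads $\hat L(x_1,\dots,x_n)=\hat L(X_1,\dots,X_n)$. Apply (2.1.1) and Prop. 2.2.2.

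Ad (2): Consider data $(\mathcal S,B,X,x)$, where $B$ is connected étale in $\mathcal S$, $X$ is simple, and $x\prec X\otimes B$ is a simple local module. Prop. 1.3.1 gives such data with $X=i\boxtimes\bar\alpha$. We describe two operations which preserve both $\hat K(X)$ and $\hat K(x)$.

First, let $B_0=B\cap\langle X\rangle$. For $U,V\in\langle X\rangle$ we have $\operatorname{Hom}(U,VB)=\operatorname{Hom}(U,VB_0)$. So induction $\langle X\rangle_{B_0}\to\mathcal S_B$ is fully faithful, and $x=m\otimes_{B_0}B$ for a simple $m\prec X\otimes B_0$. The module $m$ is local, being a $B_0$-submodule of $x$. By (E2) in $\mathcal S^0_{B_0}$, the module $x$ is the image of $m$ under a ribbon functor. We may therefore pass to $(\langle X\rangle,B_0,X,m)$.

Second, suppose $\mathcal S=\langle X\rangle$, and let $E$ be as in §2.1. Choose a connected summand $B'$ of $B\otimes E$. It is transparent in $\mathcal S_B^0$, because $E$ is transparent in $\mathcal S$. Let $x'$ be a simple summand of $x\otimes_BB'$. By (E2) and Lemma 1.1.1, it is local and $\hat K(x')=\hat K(x)$. Since
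$$x'\prec X\otimes B'=(X\otimes E)\otimes_EB',$$
we have $x'\prec X'\otimes_EB'$ for some simple $X'\prec X\otimes E$. We may therefore pass to $(\mathcal S_E,B',X',x')$.

Alternating the two operations, we reach data $(\mathcal S_*,B_*,X_*,x_*)$ with $X_*$ reduced. Since $\delta$ depends only on normalized knot invariants,
$$\delta(x)=\delta(x_*)\le d(x_*)\le d(X_*)=\delta(X).$$
If equality holds, then $x_*=X_*\otimes B_*$, and (E2) gives $\hat K(x)=\hat K(X)$. Conversely, this identity implies $\delta(x)=\delta(X)$.

Ad (3): Let $R$ be the diagonal matrix with entry $d((i,\alpha))/\big(d(i)d(\alpha)\big)$ at $i\boxtimes\bar\alpha$. Let $N_B$ be the matrix of tensoring with $B$. By (E4),
$$d(B)R_{XX}=\sum_YQ_{Y1}S_{XY}/S_{X1}.$$
Verlinde's formula turns this into $d(B)RS=SN_B$. The hypothesis says $QS^0Q^t=d(B)RSR$. Using $SQ=QS^0$ we obtain
$$QQ^t=N_BR.$$
So if $R_{YY}\ne0$, every simple $X\prec BY$ lies in a simple local module together with $Y$, and $\omega(X)=\omega(Y)$. The twist of $B$ is $1$, so $Y$ centralizes $B$. ∎

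## §3. Factorization of 3-manifold invariants

### §3.1 Simple currents

The next lemma uses the standard argument behind cohomological refinements (cf. [BBC]).

**Lemma 3.1.1.** *Let $\mathcal C$ be modular.*

*(1) Let $E$ be the sum of a group $Z$ of invertible objects with $\omega=1$. Suppose $H_1(M)$ is finite of order prime to $|Z|$. Then $\tau_{\mathcal C}(M)=\tau_{\mathcal C_E^0}(M)$. The same holds for links in $M$ colored by objects $X$ centralizing $Z$, with colors $X\otimes E$ on the right.*

*(2) If all simple objects of $\mathcal C$ are invertible, then $\tau_{\mathcal C}=1$ on homology spheres.*

*Proof.* Ad (1): Let $M=M_L$ with linking matrix $\Lambda$, and let $\chi_l=b(\cdot,X_l)\in\hat Z$. By (1.1.1), replacing the color $X_j$ by $zX_j$ multiplies a term of the surgery sum by $\prod_l\chi_l(z)^{\Lambda_{jl}}$. It does not change $\chi$. So the terms with a given $\chi$ cancel unless $\Lambda\chi$ is trivial. Since $\det\Lambda$ is prime to $|Z|$, only colors centralizing $Z$ remain.

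A simple local module containing $X$ contains every $zX$, with the same twist. So its constituents centralize $Z$, and (E1) gives
$$\sum_{X\text{ centralizing }Z}d(X)\,X\otimes E=|Z|\sum_xd(x)\,x.$$
Now use (E2) and (E4).

Ad (2): A homology sphere is surgery on a $\pm1$-framed link with zero linking numbers. By (1.1.1) we may replace this link by the unlink with the same framings, which gives $S^3$. ∎

### §3.2 The reduced rank

Let $\mathcal C$ be modular. As long as there is an invertible $z\ne1$ with $\omega(z)=1$, pass to the local modules over the sum of its powers. At the end, the group $A$ of invertible objects contains no such $z$.

Let $R$ be the radical of the form $b$ on $A$. Then $\omega:R\to\{\pm1\}$ is an injective character, so $R$ is trivial or generated by a fermion $f$. The object $f$ is not a square, since $f=a^2$ would give $\omega(f)=b(a,f)=1$. Thus $R$ has a complement $P$ in $A$, and $b$ is nondegenerate on $P$. The category splits as
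$$P\boxtimes\mathcal M,\qquad R=\text{the group of invertible objects of }\mathcal M.\tag{3.2.1}$$
We define the *reduced rank* by
$$\Delta(\mathcal C)=D_{\mathcal M}/|R|.$$
By Lemma 3.1.1, $\tau_{\mathcal C}=\tau_{\mathcal M}$ on homology spheres. We now recover $\Delta(\mathcal C)$ from these values.

Let $\Sigma_g\subset S^3$ be the standard Heegaard surface and $\mathcal I_g$ its Torelli group. Regluing by $\psi\in\mathcal I_g$ gives a homology sphere $M_\psi$. Put
$$\|\tau\|_g=\sup\Big|\sum c_\psi\tau(M_\psi)\Big|,$$
where $\sum c_\psi\psi$ runs over finite sums of norm at most $1$ in the full group $C^*$-algebra of $\mathcal I_g$.

For a modular category let $\Omega=\bigoplus X\bar X$, and let $e_X:1\to X\bar X$ be the normalized cup. The mapping class group has a projective unitary representation $\rho$ on $\operatorname{Hom}(1,\Omega^g)$. It has the following properties ([Tu], [BK]).

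**(T1)** Cutting $\Sigma_g$ along its meridians gives a sphere with $2g$ holes. Pure braids of the holes act, up to scalars, by braiding the $2g$ strands of $\Omega^g$.

**(T2)** The diffeomorphism exchanging meridian and longitude in the $l$-th handle is represented by a unitary $S_l$. On the vectors $e_{X_1}\otimes\dots\otimes e_{X_g}$ it acts by the $S$-matrix in the $l$-th place.

**(T3)** The anomaly depends only on the action on homology, and $\rho$ is an ordinary representation on $\mathcal I_g$. The invariant of $M_\psi$, with the cores of the two handlebodies colored by $X_l$ and $X'_l$, is
$$D^g\big\langle\rho(\psi)\,e_{X_1}\otimes\dots\otimes e_{X_g},\ Se_{X_1'}\otimes\dots\otimes Se_{X_g'}\big\rangle.$$

**Proposition 3.2.1.** *Let $\mathcal M$ be any modular category, of rank $D$. Let $R$ be the trivial group or the group generated by a fermion.*

*(1) $\|\tau_{\mathcal M}\|_g\le(D/|R|)^g$.*

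*(2) If every invertible object centralizing $R$ lies in $R$, the ratio of the two sides tends to $1$ as $g\to\infty$.*

*Proof.* The centralizer $\mathcal S$ of $R$ is almost modular, with $D_{\mathcal S}^2=D^2/|R|$. Put
$$s=|R|/D,\qquad\xi=|R|^{-1/2}\sum_{a\in R}e_a,\qquad\eta=S\xi=D_{\mathcal S}^{-1}\sum_{X\in\mathcal S}d(X)e_X.$$
Then $S\eta=\xi$, and the part of $\eta$ with $X\in R$ is $s\xi$.

Ad (1): An $f$-colored link $K$ in a homology sphere multiplies $\tau$ by $(-1)^{K\cdot K}$. Indeed, after handle slides $K$ has zero linking number with each surgery component, and (1.1.1) applies. The cores in (T3) have self-linking number $0$, because $\psi$ acts trivially on homology. So coloring them by elements of $R$ does not change the invariant. Summing over these colorings gives
$$\tau_{\mathcal M}(M_\psi)=s^{-g}\langle\rho(\psi)\xi^{\otimes g},\eta^{\otimes g}\rangle.\tag{3.2.2}$$
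This proves (1).

Ad (2): Let $\mathcal P$ be the span of $\rho(\mathcal I_g)$. Contractions in $\mathcal P$ lift to contractions in the full group $C^*$-algebra. By (3.2.2) it suffices to find one carrying $\xi^{\otimes g}$ to within $o(1)$ of $\eta^{\otimes g}$.

Pure braids of the holes fix the meridians in homology and add meridians to the longitudes. They therefore act on homology through an abelian group, and their commutators lie in $\mathcal I_g$.

Take $W=\Omega\Omega$ and $w=\eta\otimes\eta$. For simple $T\in\mathcal S$, let $u$ be the commutator of the monodromies of $T$ with the first strands of the two copies of $\Omega$. If $T\in R$, these monodromies are scalars on each summand, so $u=1$. In general the closure of this three-strand braid is the Borromean rings. By (1.1.2),
$$t=D_{\mathcal S}^{-4}\sum_{X,X'\in\mathcal S}d(X)^2d(X')^2\,\widehat{\mathrm{Bor}}(T,X,X')=d(T)^{-2}.$$
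For $T\notin R$ this is less than $1$, by hypothesis.

Let $T$ be the color of the second strand of the first handle. Group the other handles into $\lfloor(g-1)/2\rfloor$ pairs. The resulting operators $u_l$ lie in $\mathcal P$. Let $p\in\mathcal P$ project onto their common fixed vectors. Lemma 1.4.1 gives, for some $\lambda<1$,
$$p(\eta\otimes\eta^{\otimes(g-1)})=s\,\xi\otimes\eta^{\otimes(g-1)}+O(\lambda^g).$$
The $S_l$ normalize $\mathcal P$. So $q=S_1pS_1^{-1}$ lies in $\mathcal P$, and
$$q(\xi\otimes\eta^{\otimes(g-1)})=s\,\eta\otimes\eta^{\otimes(g-1)}+O(\lambda^g).$$
By Lemma 1.4.2, a contraction in $\mathcal P$ changes the first factor from $\xi$ to $\eta$, with error $O(\lambda^g)$.

Conjugate this contraction by the $S_l$ with $l>1$, and by diffeomorphisms permuting the handles. We can then make the same change in any factor, for any prescribed pattern of $\xi$'s and $\eta$'s in the other factors. The product of $g$ such contractions carries $\xi^{\otimes g}$ to $\eta^{\otimes g}+O(g\lambda^g)$. ∎

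**Corollary 3.2.2.** *For every modular category, $\|\tau_{\mathcal C}\|_g\sim\Delta(\mathcal C)^g$. Thus $\Delta(\mathcal C)$ is independent of choices and is determined by the invariants of homology spheres. It is unchanged by simple current extensions and by reversing the braiding, and it is multiplicative under $\boxtimes$.*

*Proof.* Only multiplicativity remains to be shown. Take two pairs $(\mathcal M_j,R_j)$ as in (3.2.1). If one $R_j$ is trivial, apply Prop. 3.2.1 to the product.

Otherwise extend $\mathcal M_1\boxtimes\mathcal M_2$ by $f_1\boxtimes f_2$. The result has rank $D_{\mathcal M_1}D_{\mathcal M_2}/2$, and the image $f$ of $f_1$ is a fermion. The simple objects centralizing $f$ are the free modules on $X_1\boxtimes X_2$ with $X_j$ simple and centralizing $f_j$. These modules are simple because $f_1X_1\not\cong X_1$. Only $1$ and $f$ among them are invertible. Prop. 3.2.1 gives the reduced rank $D_{\mathcal M_1}D_{\mathcal M_2}/4$, as required. ∎

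### §3.3 The criterion for homology spheres

Write $\Delta_G,\Delta_H,\Delta_{G/H}$ for the reduced ranks of $C(G),C(H),C(G/H)$.

**Theorem II.** *The following are equivalent:*

1. *$\tau_{G/H}(M)=\tau_G(M)\overline{\tau_H(M)}$ for every homology sphere $M$;*
2. *$|\tau_{G/H}(M)|=|\tau_G(M)\tau_H(M)|$ for every homology sphere $M$;*
3. *$\Delta_{G/H}=\Delta_G\Delta_H$;*
4. *the algebra $B$ of the coset is solvable.*

*If they fail, then $\Delta_{G/H}\le\frac12\Delta_G\Delta_H$.*

*Proof.* Lemma 3.1.1 gives (4)⇒(1), and (1)⇒(2) is clear. For (2)⇒(3), apply Cor. 3.2.2 to $\mathcal C\boxtimes\mathcal C^{\rm rev}$ and $\mathcal D\boxtimes\mathcal D^{\rm rev}$.

It remains to prove that
$$\Delta(\mathcal C_B^0)\le\tfrac12\Delta(\mathcal C)$$
for every modular $\mathcal C$ and every non-solvable $B$. We use induction on the integer part of $D_{\mathcal C}$.

Suppose first that $\mathcal C$ has an invertible $z\ne1$ with $\omega(z)=1$. Let $Z$ be the group it generates, and $E$ the sum of its elements. Choose a connected summand $B'$ of $B^Z\otimes E$. Both inclusions in
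$$B\supset B^Z\subset B'$$
are simple current extensions. For the first this is Lemma 1.2.1. For the second, $B'$ is a summand of $\bigoplus_{y\in Z}y\otimes B^Z$.

The algebra $B'$ contains $E$. It is not solvable in $\mathcal C_E^0$, since otherwise a chain $1,E,\dots,B',B^Z,B$ would make $B$ solvable. By induction and Cor. 3.2.2,
$$\Delta(\mathcal C_B^0)=\Delta(\mathcal C_{B'}^0)\le\tfrac12\Delta(\mathcal C_E^0)=\tfrac12\Delta(\mathcal C).$$

If there is no such $z$, write $\mathcal C=P\boxtimes\mathcal M$ as in (3.2.1), and let $A$ be its group of invertible objects. The inclusion $B^A\subset B$ is a simple current extension. As $B$ is not solvable, $B^A\ne1$, and so $d(B^A)\ge2$.

The algebra $B^A$ lies in $\mathcal M$ and centralizes $R$. Thus $\mathcal C^0_{B^A}=P\boxtimes\mathcal M^0_{B^A}$, and a fermion in $R$ gives a fermion in $\mathcal M^0_{B^A}$. By Cor. 3.2.2 and (1) of Prop. 3.2.1,
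$$\Delta(\mathcal C_B^0)=\Delta(\mathcal M_{B^A}^0)\le\frac{D_{\mathcal M}}{d(B^A)\,|R|}\le\tfrac12\Delta(\mathcal C).\qquad∎$$

For a non-Maverick coset, Lemma 3.1.1 gives more. Xu's factorization holds for links colored by $exp$ in every $M$ whose first homology is finite of order prime to $d(B)$.

### §3.4 Arbitrary 3-manifolds

Take an unknot with framing $k$, and form its connected sum with one component of each of $h$ copies of the zero-framed Borromean rings. Add $2(g-h)$ split zero-framed unknots, where $0\le h\le g$. The linking matrix is $(k)\oplus0_{2g}$, whatever $h$ is. By (1.1.2), surgery gives a manifold with invariant
$$\kappa^{-\operatorname{sign}k}D_{\mathcal C}^{2g-1}\,t_{\mathcal C}(k,h),\qquad t_{\mathcal C}(k,h)=\sum_Xd(X)^{2-2h}\omega(X)^k.$$
So (0.2) implies that there are constants $F_{k,g}$ with
$$t_{\mathcal C}(k,h)=F_{k,g}\,t_{\mathcal D}(k,h)\qquad(0\le h\le g).\tag{3.4.1}$$

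**Theorem III.** *(1) Suppose (0.2) holds for all $L$. Then $B$ is the sum of a group $Z$ of invertible objects, and $Z$ acts freely on the simple objects of $\mathcal C$.*

*(2) Suppose $B$ is the sum of the powers of an invertible object $z$ of order $N$. Suppose there is an invertible $a\in\mathcal C$ such that $a^N=1$ and $b(z,a)$ has order $N$. Then (0.2) holds with the homotopy invariant*
$$F=\sum_{y\in H^1(M;\mathbb Z_N)}\varepsilon^{\langle y\cup\beta y,[M]\rangle},\qquad\varepsilon=\omega(a)^N=\pm1.\tag{3.4.2}$$
*Here $\beta$ is the Bockstein map of $\mathbb Z_N\to\mathbb Z_{N^2}\to\mathbb Z_N$.*

*Proof.* Ad (1): Let $A$ and $A_0$ be the groups of invertible objects of $\mathcal C$ and $\mathcal D$. Taking $k=h=0$ in (3.4.1) gives $F_{0,g}=d(B)^2$. Letting $h=g\to\infty$ then gives
$$|A|=d(B)^2|A_0|.$$
Let $U\subset A$ consist of the objects centralizing $B$, and let $Z\subset A$ consist of those contained in $B$. The homomorphism $U\to A_0$, $a\mapsto a\otimes B$, has kernel in $Z$. Hence
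$$|A|\le[A:U]\,|Z|\,|A_0|.$$
By Lemma 1.2.1, exactly $[A:U]$ characters of $A$ occur in $B$. So $[A:U]$ and $|Z|$ are both at most $d(B)$, and both must equal $d(B)$.

Thus $B$ is the sum of the elements of $Z$, and these have distinct characters. If $zX\cong X$, then $b(a,z)=1$ for all $a\in A$, so $z=1$.

Ad (2): Since $b(z,z)=1$, the group $P$ generated by $z$ and $a$ is $\mathbb Z_N^2$, and $b$ is nondegenerate on it. So $P$ is a tensor factor of $\mathcal C$. It contains $B$, and $P_B^0$ is trivial by (E4). Hence $\mathcal C\simeq P\boxtimes\mathcal D$, the constant $\kappa$ of $P$ is $1$, and we may take $F=\tau_P$.

Let $\Lambda$ be the linking matrix. By (1.1.1),
$$\tau_P=N^{-n}\sum_{x,y\in\mathbb Z_N^n}b(z,a)^{x^t\Lambda y}\omega(a)^{y^t\Lambda y}=\sum_{\Lambda y\equiv0}\varepsilon^{\,y^t\Lambda y/N}.$$
We have $\varepsilon^2=b(a,a^N)=1$ and $\varepsilon^N=\omega(a^N)=1$. The kernel of $\Lambda$ modulo $N$ is $H^1(M;\mathbb Z_N)$. The usual formula for the linking pairing gives $y^t\Lambda y/N\equiv\pm\langle y\cup\beta y,[M]\rangle$ modulo $N$ (cf. [MOO]). ∎

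## §4. Applications

### §4.1 Diagonal cosets of type A

**Corollary 4.1.1.** *For $SU(N)_{m'+m''}\subset SU(N)_{m'}\times SU(N)_{m''}$, relation (0.2) holds if and only if $\gcd(N,m',m'')=1$. One may then take $F$ as in (3.4.2), with $\varepsilon=(-1)^{N-1}$.*

*Proof.* Let $\sigma$ be the generating simple current of $SU(N)_m$. It has $\omega(\sigma)=e^{\pi\mathrm i\,m(N-1)/N}$ and $b(\sigma,\sigma)=e^{-2\pi\mathrm i\,m/N}$. By [Xu, §3.6], $B$ is the sum of the powers of $z=\sigma\boxtimes\sigma\boxtimes\bar\sigma$.

If $rm'+sm''\equiv1$ modulo $N$, apply (2) of Th. III to $a=\sigma^r\boxtimes\sigma^s\boxtimes1$. We get $\varepsilon=(-1)^{(N-1)(r^2m'+s^2m'')}=(-1)^{N-1}$.

Suppose instead that the gcd is $e>1$. At each of the three levels $m$, take the weight with affine Dynkin label $m/e$ at the nodes divisible by $N/e$, and $0$ elsewhere. The resulting object is fixed by $z^{N/e}$. So (0.2) fails by (1) of Th. III. ∎

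The existence of $F$ for $m''=1$ is Prop. 3.6.1 of [Xu].

### §4.2 Parafermion cosets

**Corollary 4.2.1.** *For $U(1)_{2k}\subset SU(2)_k$, relation (0.2) holds if and only if $k$ is odd.*

*Proof.* By [Xu, §3.5], the sectors are the pairs $(j,\alpha)$ with $0\le2j\le k$, $\alpha\in\mathbb Z_{2k}$ and $2j\equiv\alpha$ modulo $2$. They are identified under the free action of $z=\frac k2\boxtimes k$. The twists are $\omega(j)=e^{2\pi\mathrm i\,j(j+1)/(k+2)}$ and $\omega(\alpha)=e^{2\pi\mathrm i\,\alpha^2/4k}$.

For odd $k$, apply (2) of Th. III to $a=\frac k2\boxtimes0$.

For even $k$, let $E_h$ and $O_h$ be the sums of $d(j)^{2-2h}\omega(j)^k$ over integral and non-integral spins. Then
$$t_{\mathcal C}(k,h)=k(1-\mathrm i)(E_h+O_h),\qquad t_{\mathcal D}(k,h)=\tfrac k2(E_h-\mathrm i\,O_h).$$
If (0.2) held, (3.4.1) would place all the vectors $(E_h,O_h)$ on one complex line through the origin. Since $\omega(\frac k2-j)^k=\omega(j)^k$, these vectors tend to $(2,0)$. So every $O_h$ would vanish. But $d(\frac12)^{2h-2}O_h$ tends to $\omega(\frac12)^k$ if $k=2$, and to $2\omega(\frac12)^k$ if $k>2$. ∎

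### §4.3 A Maverick coset

Consider $SU(2)_8\subset SU(3)_2$, and put $\varphi=(1+\sqrt5)/2$. We label the weights of $SU(2)_8$ by $0,\dots,8$. Then $d(2)=d(6)=\varphi^2$ and $d(4)=2\varphi$. Three weights $i$ of $SU(3)_2$ have dimension $1$, and three have dimension $\varphi$. The eighteen pairs in $exp$ give irreducible sectors, with the following dimensions ([Xu, §3.7], [FFRS2]).

| | $\alpha=0,8$ | $\alpha=2,6$ | $\alpha=4$ |
|---|---|---|---|
| $d(i)=1$ | $1$ | absent | $\varphi$ |
| $d(i)=\varphi$ | absent | $\varphi$ | $1$ |

Since $d/\delta$ is an integer, each coset sector has $\delta=d$.

In the second row, $d(i)d(\alpha)/d((i,\alpha))$ is irrational. So $\delta(i\boxtimes\bar\alpha)\ne\delta((i,\alpha))$, and the knot invariants do not factorize.

In the first row, the index condition holds for $\alpha=0,8$. For $X=i\boxtimes\bar4$, the object $1\boxtimes\bar8$ lies in $\langle X\rangle$, is transparent there with twist $1$, and fixes $X$. Hence $\delta(X)\le d(X)/2=\varphi$, and (2) of Th. I gives
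$$K((i,4))=\tfrac12K(i)\overline{K(4)}.$$
For $i=00$ this recovers an identity of Morrison, Peters and Snyder [MPS]. Thus knot invariants factorize exactly for the nine pairs in the first row. These represent all six sectors, whereas the index condition reaches only the three invertible ones.

For two components both colored by $(00,4)$, factorization fails. The normalized Hopf link invariants of the two sides are $-\varphi^{-2}$ and $(2\varphi)^{-1}$.

Finally, $C(G)$ and $C(G/H)$ each split into a modular factor $\mathbb Z_3$ and a factor with dimensions $1,\varphi$. The simple current extension of $C(H)$ has dimensions $1,\varphi,\varphi,\varphi^2$. So
$$\Delta_{G/H}=\Delta_G=\sqrt{2+\varphi},\qquad\Delta_H=2+\varphi.$$
By Th. II there are homology spheres on which $\tau_{G/H}$ and $\tau_G\overline{\tau_H}$ have different absolute values.

### §4.4 A question

Cor. 4.2.1 shows that the necessary condition in Th. III is not sufficient. For non-Maverick cosets without fixed points, is the validity of (0.2) decided by the group $A$, its quadratic form $\omega$, and the subgroup $Z$?

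## References

[BBC] A. Beliakova, C. Blanchet, E. Contreras, *Spin modular categories*, arXiv:1411.4232.

[BHMT] G. Brassard, P. Høyer, M. Mosca, A. Tapp, *Quantum amplitude amplification and estimation*, Contemp. Math. 305 (2002).

[BK] B. Bakalov, A. Kirillov, *Lectures on tensor categories and modular functors*, AMS, 2001.

[BKL] M. Bischoff, Y. Kawahigashi, R. Longo, *Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case*, Doc. Math. 20 (2015).

[Br] A. Bruguières, *Catégories prémodulaires, modularisations et invariants des variétés de dimension 3*, Math. Ann. 316 (2000).

[BSS] P. Bonderson, K. Shtengel, J. K. Slingerland, *Interferometry of non-Abelian anyons*, Ann. Phys. 323 (2008).

[CGGH] S. Carpi, T. Gaudio, L. Giorgetti, R. Hillier, *Haploid algebras in C\*-tensor categories and the Schellekens list*, Comm. Math. Phys. 402 (2023).

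[CMRSS] N. Carqueville, V. Mulevičius, I. Runkel, G. Schaumann, D. Scherl, *Reshetikhin–Turaev TQFTs close under generalised orbifolds*, arXiv:2109.04754.

[DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. reine angew. Math. 677 (2013).

[DNO] A. Davydov, D. Nikshych, V. Ostrik, *On the structure of the Witt group of braided fusion categories*, Selecta Math. 19 (2013).

[FFRS1] J. Fröhlich, J. Fuchs, I. Runkel, C. Schweigert, *Correspondences of ribbon categories*, Adv. Math. 199 (2006).

[FFRS2] J. Fröhlich, J. Fuchs, I. Runkel, C. Schweigert, *Algebras in tensor categories and coset conformal field theories*, hep-th/0309269.

[ILR] J. M. Isidro, J. M. F. Labastida, A. V. Ramallo, *Polynomials for torus links from Chern–Simons gauge theories*, hep-th/9210124.

[KO] A. Kirillov, V. Ostrik, *On a q-analogue of the McKay correspondence and the ADE classification of $\widehat{sl}_2$ conformal field theories*, Adv. Math. 171 (2002).

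[KS] G. Kuperberg, E. Samperton, *Computational complexity and 3-manifolds and zombies*, Geom. Topol. 22 (2018).

[LR] R. Longo, K.-H. Rehren, *Nets of subfactors*, Rev. Math. Phys. 7 (1995).

[MOO] H. Murakami, T. Ohtsuki, M. Okada, *Invariants of three-manifolds derived from linking matrices of framed links*, Osaka J. Math. 29 (1992).

[MPS] S. Morrison, E. Peters, N. Snyder, *Knot polynomial identities and quantum group coincidences*, arXiv:1003.0022.

[Mu1] M. Müger, *Galois theory for braided tensor categories and the modular closure*, Adv. Math. 150 (2000).

[Mu2] M. Müger, *On the structure of modular categories*, Proc. London Math. Soc. 87 (2003).

[Mu3] M. Müger, *Abstract duality theory for symmetric tensor \*-categories*, appendix to H. Halvorson, *Algebraic quantum field theory*, math-ph/0602036.

[RGK] P. Ramadevi, T. R. Govindarajan, R. K. Kaul, *Knot invariants from rational conformal field theories*, hep-th/9312215.

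[Tu] V. G. Turaev, *Quantum invariants of knots and 3-manifolds*, de Gruyter, 1994.

[TW] V. G. Turaev, H. Wenzl, *Semisimple and modular categories from link invariants*, Math. Ann. 309 (1997).

[Xu] F. Xu, *3-manifold invariants from cosets*, math/9907077.
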